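# A short proof of the index-five characterization of the Veronese surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlotto, Li and Wang recently proved that the Veronese projective plane is the only closed embedded minimal surface of Morse index five in $S^4$. We give a short proof. An elementary Fredholm argument produces a nonconstant eigenfunction of a Dirac operator. Index five forces this eigenfunction to satisfy a pointwise linear equation, and differentiating that equation gives $|A|^2\equiv4/3$. The proof uses no complex geometry and does not distinguish orientable from nonorientable surfaces.

## 1. Introduction

Identify $\mathbb R^5$ with the tracefree symmetric $3\times3$ matrices. The Veronese surface $\Pi\subset S^4$ is the image of the embedding

$$\mathbb{RP}^2\to S^4,\qquad [x]\mapsto\sqrt{3/2}\,\bigl(xx^T-\tfrac13I\bigr),\qquad |x|=1 .$$

**Theorem** (Carlotto–Li–Wang [CLW, Theorem 1.1]). *Let $\Sigma\subset S^4$ be a closed, connected, smooth, embedded minimal surface that is not totally geodesic. Then $\operatorname{Ind}(\Sigma)\ge5$, with equality if and only if $\Sigma=R\Pi$ for some $R\in O(5)$.*

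**Previous results.** The inequality is due to Simons [S]. Equality was excluded for spheres by Ejiri [E], for orientable superminimal surfaces by Montiel–Urbano [MU], for tori by Kusner–Wang [KW], and for all orientable surfaces by Bernstein–Ketover [BK1]. Karpukhin [K] characterized $\Pi$ among minimal projective planes; see [KW, Theorem 4.8]. Together with [BK2], the theorem gives Kusner's conjectured Willmore bound $6\pi$ for surfaces in $S^4$ with nonzero normal Euler number.

To my knowledge, the only previous proof of the full theorem is that of [CLW]. It starts from an identity relating the second variation to a Dirac operator, and continues as follows.

1. Hodge theory, two augmented Cauchy–Riemann operators and Riemann–Roch on the orientation cover produce a harmonic spinor.
2. The Weitzenböck formula and the holomorphic quartic differential give superminimality.
3. The orientable case is excluded by parity. The Montiel–Urbano formula and the twistor degree bound then give $\Sigma\cong\mathbb{RP}^2$.
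4. Karpukhin's theorem identifies the surface.

**What is new.** We keep the starting identity of [CLW] and reprove it by one integration by parts, without a spin connection (Lemma 2). We replace steps 1–4 by two short arguments.

- Proposition 3 finds a nonconstant eigenfunction with eigenvalue in $[0,1]$. An auxiliary operator has index zero by a symmetry of its symbol, and its adjoint annihilates the constant $1$. No index formula is needed.
- Proposition 4 passes from this eigenfunction to the second fundamental form of $\Pi$ by a local computation. The topology of $\Sigma$ does not have to be found first.

Bounding a Dirac eigenvalue by means of the kernel of a nearby operator goes back to Vafa–Witten [VW], and a form of this idea underlies [CLW, Proposition 4.1]. Using the fact that extremal test fields must be normal parts of constant vectors follows the orientable case in [BK1].

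Besides basic submanifold geometry, we use two standard facts about elliptic operators on closed manifolds [LM, Chapter III, §§5, 7]. A formally self-adjoint elliptic operator has an $L^2$-orthonormal basis of smooth eigensections. The index $\operatorname{ind}S=\dim\ker S-\dim\ker S^*$ of an elliptic operator depends only on its principal symbol. The classical computation of $\operatorname{Ind}(\Pi)$, included for completeness, uses Frobenius reciprocity for $SO(3)$.

## 2. Preliminaries

Let $F:\Sigma\to S^4\subset\mathbb R^5$ be a minimal immersion of a closed connected surface. Let $N$ be its normal bundle in $S^4$, $A$ its second fundamental form and $A_\nu$ its shape operators. Tangent and normal vectors are regarded as vectors of $\mathbb R^5$.

For a local orthonormal tangent frame $e_1,e_2$, put $A_{ij}=A(e_i,e_j)$, so that $A_{22}=-A_{11}$. Let $\partial_i$ denote the ordinary derivative along $e_i$. When computing at a point, we always choose the frame with $\nabla e_j=0$ there. At that point, for any normal field $\nu$,

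$$\partial_iF=e_i,\qquad \partial_ie_j=A_{ij}-\delta_{ij}F,\qquad \partial_i\nu=-A_\nu(e_i)+\nabla_i^\perp\nu. \tag{1}$$

Integrals are taken with respect to the area measure, so the divergence theorem requires no orientation.

### Simons' fields

The second variation of area along a normal field $V$ is $q(V)-2\int|V|^2$, where

$$q(V)=\int_\Sigma\bigl(|\nabla^\perp V|^2-|A_V|^2\bigr).$$

For $v\in\mathbb R^5$ write $v=v^\top+v^\perp+\langle v,F\rangle F$, with $v^\top$ tangent and $v^\perp\in\Gamma(N)$.

**Lemma 1** (Simons). *If $A\not\equiv0$, then $\operatorname{Ind}(\Sigma)\ge5$. If equality holds, then*

$$q\ge0,\quad\text{and}\quad q(V)=0\ \text{ only if }\ V=v^\perp\text{ for some }v\in\mathbb R^5. \tag{2}$$

*Proof.* Differentiating the decomposition of $v$ gives

$$\nabla_i^\perp v^\perp=-A(e_i,v^\top),\qquad \nabla_iv^\top=A_{v^\perp}(e_i)-\langle v,F\rangle e_i.$$

By the Codazzi equation and minimality, $\Delta^\perp v^\perp=-\sum_{i,j}\langle A_{ij},v^\perp\rangle A_{ij}$. So $v^\perp$ lies in the $(-2)$-eigenspace of the second variation.

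Suppose $v\ne0$ and $v^\perp\equiv0$. Then $A(\cdot,v^\top)=0$, and $v^\top\neq0$ outside the finite set where $F=\pm v/|v|$. A tracefree symmetric $2\times2$ matrix with nontrivial kernel is zero, so $A\equiv0$, a contradiction.

Thus the fields $v^\perp$ form a five-dimensional space. If the index is five, all remaining eigenvalues of the second variation are nonnegative, which gives (2). ∎

### The Clifford algebra

Let $\mathcal C$ be the real associative algebra with unit generated by $\mathbb R^5$, subject to

$$vw+wv=2\langle v,w\rangle .$$

Juxtaposition of vectors always means this product. In particular, unit vectors square to $1$ and orthogonal vectors anticommute.

Let $\gamma_1,\dots,\gamma_5$ be the standard basis of $\mathbb R^5$. The 32 monomials $\gamma_I=\gamma_{i_1}\cdots\gamma_{i_k}$, with $i_1<\dots<i_k$, form a basis of $\mathcal C$, which we declare orthonormal. We need two facts.

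**(C1)** *Left and right multiplication by a vector $v$ are symmetric, and they multiply norms by $|v|$. Left multiplication by $vw$ is skew-symmetric if $v\perp w$.*

Indeed, multiplication by $\gamma_k$ permutes the monomials up to sign. It is therefore an orthogonal involution, and hence symmetric. The rest follows from linearity and the defining relation.

**(C2)** *An element of $\mathcal C$ that anticommutes with every vector is zero.*

Indeed, it anticommutes with $\gamma_1\gamma_2\gamma_3\gamma_4\gamma_5$, which is central and invertible.

### The Dirac operator

For a smooth function $\Psi:\Sigma\to\mathcal C$, write $\Psi_i=\partial_i\Psi$ and define

$$D\Psi=\Psi-F(e_1\Psi_1+e_2\Psi_2).$$

This does not depend on the orthonormal frame. Up to sign and the choice of Clifford module, it is the submanifold Dirac operator of [B] and [CLW]. Constant functions satisfy $D\Psi=\Psi$.

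The principal symbol of $D$ at a tangent vector $X$ is left multiplication by $-FX$, so $D$ is elliptic. By (1), $\sum_i\partial_i(Fe_i)=2-2=0$. Hence, by (C1),

$$\operatorname{div}\Bigl(\sum_i\langle Fe_i\Psi,\Phi\rangle e_i\Bigr)=\langle\Psi,D\Phi\rangle-\langle D\Psi,\Phi\rangle,$$

and $D$ is formally self-adjoint. Finally, the product rule gives

$$D(F\Psi)=-F\,D\Psi,\qquad D(\Psi F)=(D\Psi)F-F\sum_ie_i\Psi e_i. \tag{3}$$

## 3. The averaging identity

A function $\Psi:\Sigma\to\mathcal C$ determines normal fields $W_I$, one for each monomial, by

$$\langle W_I,\nu\rangle=\langle\nu\Psi,\gamma_I\rangle\qquad(\nu\in N). \tag{4}$$

The next identity is equivalent to the one in [CLW, Proposition 3.6]. We prove it directly.

**Lemma 2.** *For every smooth $\Psi:\Sigma\to\mathcal C$,*

$$\sum_Iq(W_I)=2\int_\Sigma\langle D\Psi,\,D\Psi-\Psi\rangle .$$

*Proof.* Put $T_i=\sum_jA_{ij}e_j\in\mathcal C$. Take an orthonormal normal frame $\nu_1,\nu_2$ with $\nabla^\perp\nu_\alpha=0$ at the point considered. Then $\sum_\alpha\nu_\alpha A_{\nu_\alpha}(e_i)=T_i$, and (1), (4) and (C1) give

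$$
\begin{aligned}
\sum_I|\nabla^\perp W_I|^2&=\sum_{i,\alpha}|\nu_\alpha\Psi_i-A_{\nu_\alpha}(e_i)\Psi|^2
=2|d\Psi|^2-2\sum_i\langle T_i\Psi,\Psi_i\rangle+|A|^2|\Psi|^2,\\
\sum_I|A_{W_I}|^2&=\sum_{i,j}|A_{ij}\Psi|^2=|A|^2|\Psi|^2 .
\end{aligned}
$$

Therefore

$$\sum_Iq(W_I)=2\int_\Sigma\Bigl(|d\Psi|^2-\sum_i\langle T_i\Psi,\Psi_i\rangle\Bigr). \tag{5}$$

The vector field

$$Z=\langle e_1e_2\Psi,\Psi_2\rangle e_1-\langle e_1e_2\Psi,\Psi_1\rangle e_2$$

is unchanged by rotations and reflections of the frame, so it is globally defined. By (1) and minimality,

$$\partial_1(e_1e_2)=-(T_2+Fe_2),\qquad \partial_2(e_1e_2)=T_1+Fe_1 .$$

The second derivatives of $\Psi$ cancel in $\operatorname{div}Z$. Writing $\sigma=e_1\Psi_1+e_2\Psi_2$, we get

$$
\begin{aligned}
\operatorname{div}Z&=-2\langle e_1\Psi_1,e_2\Psi_2\rangle-\sum_i\langle(T_i+Fe_i)\Psi,\Psi_i\rangle\\
&=\Bigl(|d\Psi|^2-\sum_i\langle T_i\Psi,\Psi_i\rangle\Bigr)-\Bigl(|\sigma|^2-\langle\Psi,F\sigma\rangle\Bigr).
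\end{aligned}
$$

Since $D\Psi=\Psi-F\sigma$, the last bracket equals $\langle D\Psi,D\Psi-\Psi\rangle$. Integrate and use (5). ∎

## 4. A nonconstant eigenfunction

**Proposition 3.** *If $F(\Sigma)$ spans $\mathbb R^5$, then $D$ has a nonconstant eigenfunction with eigenvalue in $[0,1]$.*

*Proof.* The orthogonal involution $c\mapsto FcF$ splits the trivial bundle $\Sigma\times\mathcal C$ as $\mathcal C^+\oplus\mathcal C^-$. Elements of $\mathcal C^+$ commute with $F$, and elements of $\mathcal C^-$ anticommute with $F$. Let $\pi^\pm$ be the orthogonal projections.

For tangent $X$, the element $FX$ anticommutes with $F$. So the symbol of $D$ exchanges $\mathcal C^+$ and $\mathcal C^-$. Consequently

$$S=\pi^+D:\Gamma(\mathcal C^-)\to\Gamma(\mathcal C^+),\qquad S^*=\pi^-D:\Gamma(\mathcal C^+)\to\Gamma(\mathcal C^-)$$

are mutually adjoint elliptic operators, each with symbol $c\mapsto-FXc$.

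*Step 1: $S$ has a nonzero kernel.* The image of $F$ misses a point of $S^4$, and the complement of a point carries a unit vector field. So there is a smooth $u:\Sigma\to\mathbb R^5$ with $|u|=1$ and $u\perp F$.

Right multiplication $R_u$ by $u$ is an involution that exchanges $\mathcal C^+$ and $\mathcal C^-$ and commutes with all left multiplications. Thus $R_uSR_u$ has the same principal symbol as $S^*$, and

$$\operatorname{ind}S=\operatorname{ind}(R_uSR_u)=\operatorname{ind}S^*=-\operatorname{ind}S.$$

Hence $\dim\ker S=\dim\ker S^*$. The constant $1$ is a section of $\mathcal C^+$ and $D1=1$, so $S^*1=0$. Therefore $S\Phi=0$ for some smooth $\Phi\not\equiv0$. In other words, *both $\Phi$ and $D\Phi$ anticommute with $F$.*

*Step 2: $\Phi$ as a test function.* Apply $D$ to $F\Phi+\Phi F=0$. By (3) and $(D\Phi)F=-F\,D\Phi$, we obtain

$$D\Phi=-\tfrac12(e_1\Phi e_1+e_2\Phi e_2),\qquad\text{hence}\qquad|D\Phi|\le|\Phi|. \tag{6}$$

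Suppose the proposition is false. Then $D$ has no eigenvalue in $[0,1)$, and every solution of $D\Psi=\Psi$ is constant. By (3) the spectrum is symmetric about $0$, so there is no eigenvalue in $(-1,1)$. Expanding $\Phi$ in eigenfunctions, we see that (6) forces $D^2\Phi=\Phi$.

By (3) again, the two functions

$$\Phi+D\Phi\qquad\text{and}\qquad F(\Phi-D\Phi)$$

solve $D\Psi=\Psi$, so they are constant. These constants anticommute with $F(p)$ for every $p\in\Sigma$, and hence with all of $\mathbb R^5$. By (C2) both vanish. Thus $\Phi\equiv0$, a contradiction. ∎

## 5. Rigidity

**Proposition 4.** *Let $\Psi$ be nonconstant, with $D\Psi=\lambda\Psi$ and $\lambda\in\{0,1\}$. Suppose there is a fixed linear map $m:\mathbb R^5\to\mathcal C$ such that*

$$\nu\,\Psi(p)=m(\nu)\qquad\text{for all }p\in\Sigma,\ \nu\in N_p. \tag{7}$$

*Then $|A(e,e)|^2=1/3$ for every unit tangent vector $e$.*

*Proof.* For an $\mathbb R^5$-valued function $v$, put $\mu(v)=v\Psi-m(v)$. This is pointwise linear in $v$, vanishes on normal vectors, and satisfies

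$$\partial_i\bigl(\mu(v)\bigr)=v\Psi_i+\mu(\partial_iv). \tag{8}$$

Write $\mu_j=\mu(e_j)$. We differentiate three times, working on the nonempty open set $U=\{d\Psi\ne0\}$.

*First derivative.* Taking $v=\nu$ normal in (8) and using (1) gives

$$\nu\Psi_i=\mu\bigl(A_\nu(e_i)\bigr).$$

Rotating the tangent frame through an angle $t$ rotates the pair $(A_{11},A_{12})$ through $2t$. At a point of $U$, choose $e_1$ to maximize $|A_{11}|$. Then $A_{11}\perp A_{12}$, so $A_{11}=a\nu_1$ and $A_{12}=b\nu_2$ with $\nu_1,\nu_2$ orthonormal and $a,b\ge0$. The last display becomes

$$\nu_1\Psi_1=a\mu_1,\qquad \nu_1\Psi_2=-a\mu_2,\qquad \nu_2\Psi_1=b\mu_2,\qquad \nu_2\Psi_2=b\mu_1. \tag{9}$$

Taking norms,

$$|d\Psi|^2=a^2\bigl(|\mu_1|^2+|\mu_2|^2\bigr)=b^2\bigl(|\mu_1|^2+|\mu_2|^2\bigr).$$

So $a=b>0$ on $U$. It follows that for *every* smooth orthonormal tangent frame in $U$, the fields $\nu_1=A_{11}/a$ and $\nu_2=A_{12}/a$ form a smooth orthonormal normal frame, where $a=|A|/2$. In these frames (9) holds with $b=a$. In particular,

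$$\nu_1\mu_1=\nu_2\mu_2,\qquad \nu_2\mu_1=-\nu_1\mu_2. \tag{10}$$

*Second derivative.* By (1) and (8), $\partial_1\mu_1=e_1\Psi_1-\mu(F)$ and $\partial_1\mu_2=e_2\Psi_1$. Put $\eta=\langle\partial_1\nu_1,\nu_2\rangle$ and apply $\partial_1$ to the first equation of (10):

$$(\eta\nu_2-ae_1)\mu_1+\nu_1\bigl(e_1\Psi_1-\mu(F)\bigr)=(-\eta\nu_1-ae_2)\mu_2+\nu_2e_2\Psi_1 .$$

The terms containing $\eta$ cancel by the second equation of (10). By (9), $a\mu_1=\nu_1\Psi_1$ and $a\mu_2=\nu_2\Psi_1=-\nu_1\Psi_2$. Substituting these gives

$$2\nu_1e_1\Psi_1-\nu_1\mu(F)=-2\nu_1e_2\Psi_2.$$

Together with $D\Psi=\lambda\Psi$, this shows that throughout $U$,

$$\mu(F)=2(e_1\Psi_1+e_2\Psi_2)=2(1-\lambda)F\Psi. \tag{11}$$

*Third derivative.* By (8), $\partial_i(\mu(F))=F\Psi_i+\mu_i$.

If $\lambda=1$, then (11) gives $\mu_i=-F\Psi_i$, and (9) gives $(\nu_1+aF)\Psi_1=(\nu_1-aF)\Psi_2=0$. Nonzero vectors are invertible in $\mathcal C$, so $d\Psi=0$ on $U$, a contradiction.

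Hence $\lambda=0$, and differentiating (11) gives $\mu_i=2e_i\Psi+F\Psi_i$. The first two equations of (9) become

$$(\nu_1-aF)\Psi_1=2ae_1\Psi,\qquad(\nu_1+aF)\Psi_2=-2ae_2\Psi.$$

Since $(\nu_1\pm aF)^2=1+a^2$, we obtain

$$\Psi_1=\frac{2a}{1+a^2}(\nu_1-aF)e_1\Psi,\qquad \Psi_2=-\frac{2a}{1+a^2}(\nu_1+aF)e_2\Psi. \tag{12}$$

In particular, $\Psi$ has no zeros in $U$. Inserting (12) into $D\Psi=0$ yields

$$F\Psi=e_1\Psi_1+e_2\Psi_2=\frac{4a^2}{1+a^2}\,F\Psi .$$

Therefore $a^2=1/3$ on $U$.

Finally, (12) and (C1) now give $\langle\Psi_i,\Psi\rangle=0$ and $|\Psi_i|=|\Psi|$. So $|d\Psi|^2=2|\Psi|^2$ is a positive constant on each component of $U$. By continuity each component is closed in $\Sigma$, and hence $U=\Sigma$. ∎

## 6. Proof of the theorem

We first recall two classical facts about $\Pi$. Part (a) is an easy special case of the theorem of Chern–do Carmo–Kobayashi [CdCK]. For part (b), compare [E, K, KW].

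**Lemma 5.**

(a) *If $|A(e,e)|^2=1/3$ for all unit tangent vectors $e$, then $F(\Sigma)=R\Pi$ for some $R\in O(5)$.*

(b) $\operatorname{Ind}(\Pi)=5$.

*Proof.* (a) For any orthonormal tangent frame, the fields $\nu_1=\sqrt3A_{11}$ and $\nu_2=\sqrt3A_{12}$ are orthonormal. The Gauss equation gives curvature $K=1/3$, so the universal cover of $\Sigma$ is the round sphere of radius $\sqrt3$.

At a point where $\nabla e_j=0$, the Codazzi equation reads $\nabla_2^\perp\nu_1=\nabla_1^\perp\nu_2$. The left side is a multiple of $\nu_2$ and the right side is a multiple of $\nu_1$, so both vanish. Thus $\nabla^\perp\nu_\alpha=0$ there, and $A$ is parallel.

Consequently $\nu\mapsto\sqrt{3/2}\,A_\nu$ is a connection-preserving isometry from $N$ onto the bundle of tracefree symmetric 2-tensors. The normal bundle, its connection and $A$ are therefore determined by the metric. By the uniqueness part of the fundamental theorem of submanifolds, applied to the universal cover, $F(\Sigma)$ is unique up to $O(5)$.

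It remains to check that $\Pi$ satisfies the hypothesis. Its induced metric is three times the standard one, and its coordinates are spherical harmonics of degree two. So $\Delta F=-2F$, and $\Pi$ is minimal with $K=1/3$. By $SO(3)$-equivariance, $|A(e,e)|^2$ is constant on the unit tangent bundle. By the Gauss equation it equals $1/3$.

(b) Write $\Pi=SO(3)/O(2)$. By the proof of (a), $N$ is the homogeneous tensor bundle associated with the two-dimensional representation of $O(2)$ of weight $2$, and $|A_V|^2=\frac23|V|^2$.

This representation occurs once in the $(2l+1)$-dimensional irreducible representation $\mathcal H_l$ of $SO(3)$ if $l\ge2$, and does not occur otherwise. By Frobenius reciprocity, $L^2(N)=\bigoplus_{l\ge2}\mathcal H_l$. On $\mathcal H_l$, the operator $-\Delta^\perp$ is one third of the difference of the Casimir operators of $SO(3)$ and $O(2)$, namely $\frac13(l(l+1)-4)$. The second variation therefore has eigenvalues

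$$\tfrac13\bigl(l(l+1)-4\bigr)-\tfrac23-2=\tfrac13\bigl(l(l+1)-12\bigr),\qquad l\ge2 .$$

Only $l=2$ gives a negative eigenvalue, and $\dim\mathcal H_2=5$. ∎

**Proof of the Theorem.** Lemma 1 gives the inequality, and Lemma 5(b) shows that each $R\Pi$ attains it. Conversely, suppose $\operatorname{Ind}(\Sigma)=5$, so that (2) holds.

If $\Sigma$ lay in a great $S^3$, it would be two-sided there, being closed and embedded. Its unit normal $\nu$ in $S^3$ would be parallel in $N$, and $q(\nu)=-\int|A|^2<0$ would contradict (2). So $\Sigma$ spans $\mathbb R^5$.

Proposition 3 now gives a nonconstant $\Psi$ with $D\Psi=\lambda\Psi$ and $0\le\lambda\le1$. By (2) and Lemma 2,

$$0\le\sum_Iq(W_I)=2\lambda(\lambda-1)\int_\Sigma|\Psi|^2\le0 .$$

Hence $\lambda\in\{0,1\}$ and every $q(W_I)$ vanishes. By (2), $W_I=v_I^\perp$ for constant vectors $v_I\in\mathbb R^5$. By (4), equation (7) holds with

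$$m(v)=\sum_I\langle v_I,v\rangle\gamma_I.$$

Proposition 4 and Lemma 5(a) give $\Sigma=R\Pi$. ∎

**Remark (immersions).** Embeddedness was used only to obtain two-sidedness in a great $S^3$. A closed nonorientable minimal immersion into $S^3$ has index at least five there [Ch, Theorem 3.6], and in fact at least six [Ca, Corollary 1.6]. In $S^4$, the constant normal to $S^3$ adds another negative direction. With this extra input, the proof shows that every closed connected minimal immersion into $S^4$ of index five covers some $R\Pi$. The double cover has index ten [E], so the immersion is an embedding.

## References

[B] C. Bär, *Extrinsic bounds for eigenvalues of the Dirac operator*, Ann. Global Anal. Geom. 16 (1998), 573–596.

[BK1] J. Bernstein and D. Ketover, *Orientable minimal submanifolds of low index in the sphere*, arXiv:2609.23873.

[BK2] J. Bernstein and D. Ketover, *Willmore energy and minimal fillings*, arXiv:2610.26331.

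[Ca] A. Carlotto, *There exist no embedded index six minimal surfaces in the round three-sphere*, arXiv:2611.36543.

[CLW] A. Carlotto, Y. Li and Z. Wang, *Morse index characterization of the Veronese projective plane*, arXiv:2610.35820.

[Ch] S. Chen, *Index of minimal hypersurfaces in real projective spaces*, Int. Math. Res. Not. (2024), no. 10, 8592–8608.

[CdCK] S. S. Chern, M. do Carmo and S. Kobayashi, *Minimal submanifolds of a sphere with second fundamental form of constant length*, in Functional Analysis and Related Fields, Springer, 1970, 59–75.

[E] N. Ejiri, *The index of minimal immersions of $S^2$ into $S^{2n}$*, Math. Z. 184 (1983), 127–132.

[K] M. Karpukhin, *Index of minimal spheres and isoperimetric eigenvalue inequalities*, Invent. Math. 223 (2021), 335–377.

[KW] R. Kusner and P. Wang, *On the index of minimal 2-tori in the 4-sphere*, J. Reine Angew. Math. (2024); arXiv:1803.01615.

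[LM] H. B. Lawson and M.-L. Michelsohn, *Spin Geometry*, Princeton University Press, 1989.

[MU] S. Montiel and F. Urbano, *Second variation of superminimal surfaces into self-dual Einstein four-manifolds*, Trans. Amer. Math. Soc. 349 (1997), 2253–2269.

[S] J. Simons, *Minimal varieties in Riemannian manifolds*, Ann. of Math. 88 (1968), 62–105.

[VW] C. Vafa and E. Witten, *Eigenvalue inequalities for fermions in gauge theories*, Comm. Math. Phys. 95 (1984), 257–276.
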